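\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ass}{Ass}

\title[Prime ideals in products of rings]{Prime ideals in products of commutative rings and the Brian\c{c}on--Skoda property}
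\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all prime ideals of a product $R=\prod D_\lambda$ of arbitrary commutative rings by ultrafilters of valuations. This extends a theorem of Finocchiaro, Frisch and Windisch on products of Pr\"ufer domains. The valuations of the factors themselves give all prime ideals if and only if the factors satisfy a uniform Brian\c{c}on--Skoda condition. In general, one uses valuations of polynomial rings that map onto the factors. The condition holds for Noetherian rings of bounded arithmetic degree, in all dimensions and characteristics: we prove $(\overline{I^n})^{\delta}\subseteq I$ for every $n$-generated ideal $I$ of a Noetherian local ring whose completion has arithmetic degree $\delta$. In a countable product of reduced rings, a non-minimal prime ideal that does not come from a single factor has infinite height. For non-reduced factors, every finite height occurs.
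\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The subject of this paper is the prime spectrum of an infinite product of commutative rings. For products of Pr\"ufer domains it was determined by Finocchiaro, Frisch and Windisch~\cite[Theorem 3.6]{FFW}. They showed that every prime ideal arises from an ultrafilter on the valuations of the factors and a cut in the ultraproduct of the value groups. We find exactly those families of rings for which such a description is valid, and we give a description that requires no hypothesis on the factors.

The Pr\"ufer condition excludes rings as basic as $\Z[x]$ and $K[x,y]$. Their ideals are not determined by valuations, which only see integral closures. For the prime ideals of a single ring this does no harm, because an ideal and its integral closure have the same radical. In an infinite product, however, an element lies in the radical of a finitely generated ideal only if one exponent works in all coordinates. The problem is therefore one of uniform bounds.

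We fix the following notation. All rings are commutative with identity, $(D_\lambda)_{\lambda\in\Lambda}$ is a family of non-zero rings and $R=\prod_{\lambda\in\Lambda}D_\lambda$. The coordinates of $x\in R$ are written $x_\lambda$. The integral closure of an ideal $I$ is denoted by $\overline I$.\\

\noindent
\textbf{Valuations.} By a \emph{valuation of a ring} $D$ we mean a map $v\colon D\to\Gamma_v\cup\{\infty\}$ induced by a prime ideal $\p$ and a valuation ring of the quotient field of $D/\p$ that contains $D/\p$. Here $\Gamma_v$ is the value group, which may be trivial. All values of $v$ are non-negative. If $y\in\overline{(x_1,\dots,x_n)}$, then $v(y)\ge\min_i v(x_i)$. We call a set of valuations of $D$ \emph{sufficient} if, conversely, the validity of this inequality for all $v$ in the set implies $y\in\overline{(x_1,\dots,x_n)}$.

The set of all valuations of $D$ is sufficient. If $D$ is Noetherian, so is the set of those with value group $\Z$ or $0$, see~\cite[Section 6.8]{HS}. If $D$ is a Pr\"ufer domain, the valuations $v_M$ attached to the maximal ideals $M$ form a sufficient set, because $I=\bigcap_M ID_M$ for every ideal $I$.\\

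\noindent
\textbf{Ultrafilters of valuations.} For each $\lambda$ we fix a sufficient set $X_\lambda$ of valuations of $D_\lambda$, and we let $X$ be the disjoint union of the $X_\lambda$. For $v\in X_\lambda$ and $x\in R$ we put $v(x)=v(x_\lambda)$. An ultrafilter $\U$ on $X$ determines the totally ordered group $\Gamma_\U=\prod^{\U}_{v\in X}\Gamma_v$ and the map
\[
v_\U\colon R\to\Gamma_\U\cup\{\infty\},\qquad x\mapsto (v(x))^{\U}_{v\in X}.
\]
For a convex subgroup $H$ of $\Gamma_\U$ we define
\[
(\U)^H=\{x\in R\mid v_\U(x)\notin H\}.
\]

The study of prime ideals of products by means of ultrafilters and valuations goes back to Levy, Loustaunau and Shapiro~\cite{LLS}, who treated products of copies of $\Z$. Olberding, Saydam and Shapiro~\cite{OSS,OS} constructed classes of prime ideals in ultraproducts of Noetherian and other rings. Ultraproducts of valuation rings are also a basic tool in the work of Bhatt and Mathew~\cite{BM}, and the link between ultraproducts and uniform bounds is a theme of Schoutens' book~\cite{Schoutens}. In our notation, the theorem of~\cite{FFW} says that the prime ideals of a product of Pr\"ufer domains are the ideals $(\U)^H$ (see Remark~\ref{rem:FFW}).

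In Section 2, we prove that the prime ideals of $R$ are exactly the $(\U)^H$ if and only if the family has the following property, which we call (BS):

For every $n$ there is a $k$ such that, for all but finitely many $\lambda$, we have $y^k\in I$ whenever $I$ is an $n$-generated ideal of $D_\lambda$ and $y\in\overline I$.

This is Theorem~\ref{thm:criterion}. Pr\"ufer domains have the property with $k=1$, and regular rings have it with $k=n$. It can fail for the powers of a single one-dimensional Noetherian domain. Theorem~\ref{thm:arbitrary} covers all remaining cases: it describes the prime ideals of an arbitrary product by valuations of polynomial rings mapping onto the factors. As in~\cite{FFW}, different parameters may give the same prime ideal.\\

\noindent
\textbf{Brian\c{c}on--Skoda theorems.} Let $I$ be an ideal with $n$ generators. In a regular ring, $\overline{I^n}\subseteq I$ by Lipman and Sathaye~\cite{LS}. Ma, McDonald, R.G.\ and Schwede~\cite{MMRS} extended this to pseudo-rational rings. Following work of Huneke~\cite{Huneke}, they also showed that a reduced quasi-excellent ring of finite dimension has a constant $c$ with $\overline{I^{c+1}}\subseteq I$ for all $I$. This gives (BS) for the powers of one such ring. Explicit constants are known for mild singularities~\cite{MMRS,WZ}. A containment $(\overline{I^n})^N\subseteq I$, where $N$ is an invariant coming from descendability, is proved in~\cite[Section 9]{BDS}.

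For a family of different rings we need an exponent controlled by a numerical invariant. In Section 3, we prove
\[
(\overline{I^n})^{\delta}\subseteq I
\]
in every Noetherian local ring $A$, where $\delta$ is the arithmetic degree of $\widehat A$ (Theorem~\ref{thm:BS}). If $A$ is Cohen--Macaulay or an excellent domain, then $\delta$ is the multiplicity of $A$. We know of no earlier bound of this kind. It follows that the $(\U)^H$ are all the prime ideals of any product of Noetherian rings of bounded arithmetic degree. This includes all powers of a semilocal Noetherian ring and of a quasi-excellent ring, reduced or not and of any dimension (Corollary~\ref{cor:main}).

Section 4 concerns heights. We extend the theorem on infinite heights in~\cite[Theorem 3.13]{FFW} from Pr\"ufer domains to all reduced rings and remove its boundedness assumption on the ultrafilter. We then show that the statement is false for arbitrary rings.\\

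\noindent
\textbf{Big Cohen--Macaulay algebras and perfectoid rings.} The following known results are needed in Section 3 only. An algebra over a Noetherian local ring is \emph{big Cohen--Macaulay} if every system of parameters is a regular sequence on it, with non-zero quotient. We call a finite sequence \emph{Koszul-regular} if it generates a proper ideal and its higher Koszul homology vanishes. We write $A^+$ for the absolute integral closure of a domain $A$, and $W(B)$ for the ring of $p$-typical Witt vectors of $B$.

\begin{itemize}
\item[(F1)] For sequences of a given length, Koszul-regularity depends only on the radical of the ideal generated~\cite[Section 9.1]{BH}. If a system of parameters of $(A,\m)$ is Koszul-regular on an $A$-algebra, then it is quasi-regular~\cite[Tag 062D]{Stacks}, so the $\m$-adic completion of the algebra is big Cohen--Macaulay~\cite[8.5.1, 8.5.3]{BH}. A big Cohen--Macaulay algebra over a regular local ring is faithfully flat~\cite[6.7]{HH92}.

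\item[(F2)] A complete Noetherian local domain $A$ containing a field has a big Cohen--Macaulay algebra $E$ such that $\overline{J^n}\subseteq JE$ for all $n$ and all $n$-generated ideals $J$ of $A$. In characteristic $p$ one takes $E=A^+$, by~\cite{HH92} and~\cite[Theorem 7.1]{HH95}. In characteristic zero one takes the big Cohen--Macaulay algebra of Aschenbrenner and Schoutens~\cite{AS}. It is an ultraproduct of absolute integral closures in positive characteristic, so it inherits the containment by the Theorem of \L o\'s. See also~\cite[Theorem 4.1]{RS}.

\item[(F3)] Let $A$ be a complete Noetherian local domain of mixed characteristic $(0,p)$ and $\widehat{A^+}$ the $p$-adic completion of $A^+$. Then $\overline{J^n}\subseteq J\widehat{A^+}$ for every $n$-generated ideal $J$ of $A$~\cite[Corollary 5.1]{RS}.

\item[(F4)] A perfectoid ring $P$ is $p$-adically complete and reduced. Its tilt $P^\flat$ is a perfect ring of characteristic $p$, and Fontaine's map $\theta\colon W(P^\flat)\to P$ is surjective. The kernel of $\theta$ is generated by a non-zero-divisor whose zeroth Witt coordinate lies in the Jacobson radical of $P^\flat$ and whose first Witt coordinate is a unit. If $B$ is perfect, every homomorphism $W(B)\to P$ has the form $\theta\circ W(\beta)$ for some $\beta\colon B\to P^\flat$. See~\cite[Section 3]{BMS} and~\cite[Section 2.1]{CS}.

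\item[(F5)] Every perfectoid ring has a $p$-completely faithfully flat perfectoid extension in which all elements have compatible systems of $p$-power roots. This is Andr\'e's flatness lemma in the form of~\cite[Theorem 7.14]{BS}. If $P$ is perfectoid and $g\in P$ has such a system of roots, then the completion of $P/(g^{1/p^\infty})$ at a finitely generated ideal containing $p$ is perfectoid~\cite[Proposition 2.1.11]{CS}.

\item[(F6)] Let $T$ be a complete Noetherian local domain of mixed characteristic $(0,p)$. Every perfectoid big Cohen--Macaulay $T$-algebra containing compatible $p$-power roots of $p$ admits a $T$-algebra homomorphism to a perfectoid big Cohen--Macaulay $T^+$-algebra~\cite[Theorem G]{MS}.
\end{itemize}

\section{Prime ideals and valuations}

\subsection*{Prime ideals induced by valuations}

The map $v_\U$ has non-negative values and satisfies $v_\U(1)=0$, $v_\U(0)=\infty$, $v_\U(xy)=v_\U(x)+v_\U(y)$ and $v_\U(x+y)\ge\min(v_\U(x),v_\U(y))$. Hence $(\U)^H$ is a prime ideal of $R$ for every convex subgroup $H$.

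\begin{remark}\label{rem:FFW}
For $0<g\in\Gamma_\U\cup\{\infty\}$, let $(\U)^g$ be the set of those $x\in R$ with $m\,v_\U(x)\ge g$ for some $m\in\N$. These are the ideals used in~\cite{FFW}, where the $D_\lambda$ are Pr\"ufer domains and $X_\lambda=\{v_M\mid M\text{ maximal}\}$. The ideal $(\U)^H$ is the union of the $(\U)^g$ with $g\notin H$. Conversely, the union of the $(\U)^g$ for $g$ in a non-empty set $G$ is $(\U)^H$, where $H$ is the largest convex subgroup disjoint from $G$.
\end{remark}

We say that $y\in R$ is \emph{coordinatewise integral} over $x^{(1)},\dots,x^{(n)}\in R$ if $y_\lambda\in\overline{(x^{(1)}_\lambda,\dots,x^{(n)}_\lambda)}$ for every $\lambda$. Since the $X_\lambda$ are sufficient, this means that $v(y)\ge\min_i v(x^{(i)})$ for all $v\in X$.

\begin{proposition}\label{prop:oneprime}
For a prime ideal $\PP$ of $R$, the following are equivalent:
\begin{itemize}
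\item[(a)] $\PP=(\U)^H$ for an ultrafilter $\U$ on $X$ and a convex subgroup $H$ of $\Gamma_\U$.
\item[(b)] $\PP$ contains every element that is coordinatewise integral over finitely many elements of $\PP$.
\end{itemize}
\end{proposition}

\begin{proof}
``(a) $\Rightarrow$ (b)'': Let $y$ be coordinatewise integral over $x^{(1)},\dots,x^{(n)}\in\PP$. One of the $n$ sets $\{v\mid v(y)\ge v(x^{(i)})\}$ belongs to $\U$, because they cover $X$. For this $i$ we have $v_\U(y)\ge v_\U(x^{(i)})$, so $y\in\PP$.

``(b) $\Rightarrow$ (a)'': For a non-empty finite set $F\subseteq\PP$ and $y\in R\setminus\PP$, put
\[
Y(F,y)=\{v\in X\mid v(y)<v(x)\text{ for all }x\in F\}.
\]
This set is non-empty by (b). If $(F',y')$ is another such pair, then $yy'\notin\PP$ and
\[
Y(F\cup F',yy')\subseteq Y(F,y)\cap Y(F',y').
\]
So some ultrafilter $\U$ contains all the sets $Y(F,y)$. It satisfies $v_\U(y)<v_\U(x)$ for all $y\notin\PP$ and $x\in\PP$. Since $R\setminus\PP$ is multiplicatively closed,
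\[
H=\{h\in\Gamma_\U\mid |h|\le v_\U(y)\text{ for some }y\in R\setminus\PP\}
\]
is a convex subgroup. It contains the values of all elements outside $\PP$ and of no element of $\PP$. Thus $\PP=(\U)^H$.
\end{proof}

\subsection*{Characterizing the families for which valuations give all prime ideals}

\begin{definition}
For a ring $D$ and $n\ge1$, let $b_n(D)$ be the least $k\ge1$ such that $y^k\in I$ for all $n$-generated ideals $I$ of $D$ and all $y\in\overline I$. We put $b_n(D)=\infty$ if there is no such $k$. The family $(D_\lambda)$ has \emph{property} (BS) if for every $n$ there is a $k\in\N$ such that $b_n(D_\lambda)\le k$ for all but finitely many $\lambda$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For an arbitrary family $(D_\lambda)_{\lambda\in\Lambda}$ of commutative rings, the following are equivalent:
\begin{itemize}
\item[(a)] The prime ideals of $R$ are exactly the ideals $(\U)^H$, where $\U$ is an ultrafilter on $X$ and $H$ is a convex subgroup of $\Gamma_\U$.
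\item[(b)] For all $x^{(1)},\dots,x^{(n)},y\in R$, we have $y\in\sqrt{(x^{(1)},\dots,x^{(n)})}$ if and only if there is a $k\ge1$ with $k\,v(y)\ge\min_i v(x^{(i)})$ for all $v\in X$.
\item[(c)] The family has property (BS).
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:oneprime}, (a) is equivalent to the following statement:
\begin{itemize}
\item[($*$)] If $y$ is coordinatewise integral over $x^{(1)},\dots,x^{(n)}$, then $y\in\sqrt{(x^{(1)},\dots,x^{(n)})}$.
\end{itemize}
The ``only if'' part of (b) always holds. The ``if'' part is ($*$) applied to $y^k$. So (a) and (b) are equivalent.

``(c) $\Rightarrow$ ($*$)'': By (BS), one exponent $k$ gives $y_\lambda^k\in(x^{(1)}_\lambda,\dots,x^{(n)}_\lambda)$ for all but finitely many $\lambda$. Since $\overline I\subseteq\sqrt I$ in every ring, a larger $k$ works for all $\lambda$. Then $y^k\in(x^{(1)},\dots,x^{(n)})$.

``($*$) $\Rightarrow$ (c)'': If (BS) fails, there are an $n$ and distinct indices $\lambda_1,\lambda_2,\dots$ with $b_n(D_{\lambda_k})>k$. In $D_{\lambda_k}$ choose $n$ elements, and an element integral over the ideal they generate whose $k$-th power is not in that ideal. Use these as the $\lambda_k$-coordinates of $x^{(1)},\dots,x^{(n)}$ and $y$, and set all other coordinates equal to $0$. These elements violate ($*$).
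\end{proof}

\begin{example}\label{ex:classes}
\begin{itemize}
\item[(1)] A Pr\"ufer domain has $b_n=1$ for all $n$, since its ideals are integrally closed. Together with Remark~\ref{rem:FFW}, this recovers~\cite[Theorem 3.6]{FFW}.
\item[(2)] If $y\in\overline I$, then $y^n\in\overline{I^n}$. So $b_n\le n$ for regular rings~\cite{LS} and for pseudo-rational rings~\cite[Corollary A]{MMRS}.
\item[(3)] A polynomial ring in any set of variables over $\Z$ or over a field has $b_n\le n$. This follows from (2), because the generators of $I$ and an equation of integral dependence involve only finitely many variables.
\item[(4)] A perfect ring of characteristic $p$ has $b_n\le n+1$. Indeed, let $y$ satisfy an equation of integral dependence of degree $c$ over $I=(x_1,\dots,x_n)$, and let $q\ge c$ be a power of $p$. Then $y^{(n+1)q}\in I^{nq}\subseteq(x_1^q,\dots,x_n^q)$, and we may take $q$-th roots.
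\end{itemize}
\end{example}

\begin{example}\label{ex:cusps}
Let $K$ be a field and $D_m=K[t^m,t^{m+1}]$ for $m\ge2$. The element $t^{m+1}$ is integral over $(t^m)$. Its $(m-1)$-st power is not in $(t^m)$, because $t^{m^2-m-1}\notin D_m$. So $b_1(D_m)\ge m$, and $\prod_m D_m$ has prime ideals that are not of the form $(\U)^H$.

The same happens for the powers of a single ring. Localize the tensor product over $K$ of all the $D_m$ at the complement of the union of the prime ideals extended from $(t^m,t^{m+1})\subseteq D_m$. By Hochster~\cite{Hochster}, the result is a one-dimensional Noetherian domain $D$. Its localization at the $m$-th of these primes is the local ring of $K_m[t^m,t^{m+1}]$ at the origin, for a field $K_m$. Hence $b_1(D)=\infty$, and the conclusion of Theorem~\ref{thm:criterion}(a) fails for $D^{\N}$.
\end{example}

\subsection*{Describing all prime ideals of an arbitrary product}

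Every ring is a quotient of a polynomial ring over $\Z$. By Example~\ref{ex:classes}(3), presentations as in the next theorem therefore exist for every family. If the family itself has (BS), one may take $J_\lambda=0$.

\begin{theorem}\label{thm:arbitrary}
Let $(D_\lambda)_{\lambda\in\Lambda}$ be any family of commutative rings. Write $D_\lambda=\widetilde D_\lambda/J_\lambda$, where the $\widetilde D_\lambda$ are polynomial rings over $\Z$ or over fields or, more generally, form a family with property (BS). Put $J=\prod J_\lambda$, and let $\widetilde X$ be the disjoint union of sufficient sets of valuations of the $\widetilde D_\lambda$.

The prime ideals of $R=\prod D_\lambda$ are exactly the ideals $(\U)^H/J$, where $\U$ is an ultrafilter on $\widetilde X$ and $H$ is a convex subgroup of $\Gamma_\U$ disjoint from $v_\U(J)$.
\end{theorem}

\begin{proof}
We have $R=(\prod\widetilde D_\lambda)/J$. By Theorem~\ref{thm:criterion}, the prime ideals of $\prod\widetilde D_\lambda$ are the $(\U)^H$. Such an ideal contains $J$ if and only if $H\cap v_\U(J)=\emptyset$.
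\end{proof}

The valuations in this theorem need not be infinite on $J_\lambda$; they only have to be large there. This is what produces the missing prime ideals. In Example~\ref{ex:cusps}, write $D_m=K[\mathsf x,\mathsf y]/(\mathsf y^m-\mathsf x^{m+1})$ and let $v_m(f)$ be the order of vanishing of $f(0,\mathsf y)$ at $\mathsf y=0$. Then $v_m\ge m$ on $J_m$. A free ultrafilter on the set of the $v_m$, together with $H=\Z$, gives a prime ideal that contains $(t^m)_m$ but not $(t^{m+1})_m$.

\section{Prime ideals in products of Noetherian rings}

We now verify (BS) for singular Noetherian rings. The idea is to make a faithfully flat extension after which a domain of multiplicity $e$ breaks up into $e$ sheets, each satisfying the Brian\c{c}on--Skoda theorem.

\subsection*{The arithmetic degree}

Let $(A,\m)$ be a Noetherian local ring, and let $e(\cdot)$ denote multiplicity with respect to $\m$. For a finitely generated $A$-module $M$, let $\ell_\p(M)$ be the length of $H^0_\p(M_\p)$. The \emph{arithmetic degree} of $M$ (compare~\cite{STV}) is
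\[
\adeg(M)=\sum_{\p\in\Ass M}\ell_\p(M)\,e(A/\p).
\]
If all associated primes of $M$ have the same dimension, then $\adeg(M)=e(M)$.

\begin{definition}
For a finitely generated module $M$ over a Noetherian ring $D$, let $\delta(M)$ be the supremum of the numbers $\adeg(\widehat{M_\m})$, computed over $\widehat{D_\m}$, where $\m$ runs through the maximal ideals of $D$.
\end{definition}

Thus $\delta(D)=1$ for regular $D$. If $D$ is Cohen--Macaulay or an excellent domain, $\delta(D)$ is the supremum of the multiplicities $e(D_\m)$.

\begin{lemma}\label{lem:product}
In a Noetherian ring $A$, we have $\prod_{\p\in\Ass A}\p^{\ell_\p(A)}=0$.
\end{lemma}

\begin{proof}
Call the product $N$, and suppose that $\q$ is minimal in the support of $N$. Then $\q\in\Ass A$. Write $N=\q^{\ell_\q(A)}N'$, where $N'$ is the product of the other factors. For every prime $\q'\subsetneq\q$ we have $N'_{\q'}=N_{\q'}=0$. So $N'_\q\subseteq H^0_\q(A_\q)$. This module is annihilated by $\q^{\ell_\q(A)}$, whence $N_\q=0$, a contradiction.
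\end{proof}

\begin{lemma}\label{lem:finite}
A Noetherian ring $D$ has $\delta(D)<\infty$ in each of the following cases:
\begin{itemize}
\item[(1)] $D$ is semilocal.
\item[(2)] For every prime ideal $\p$, the regular locus of $D/\p$ contains a non-empty open set. This holds for all quasi-excellent rings.
\end{itemize}
\end{lemma}

\begin{proof}
Case (1) is clear. For (2), we first note two properties of $\adeg$ over a local ring $(A,\m)$. It is subadditive on short exact sequences, because $H^0_\p$ is left exact. Moreover,
\begin{equation}\label{eq:section}
\adeg(M)\le\adeg(M/cM)\quad\text{if $c\in\m$ is a non-zero-divisor on $M$.}
\end{equation}
To see this, let $M_r$ be the largest submodule of $M$ of dimension at most $r$. For a module $N$ of dimension at most $r$, put $e_r(N)=e(N)$ if $\dim N=r$ and $e_r(N)=0$ otherwise. Then $\adeg(M)=\sum_r e_r(M_r)$, and $M_0=0$. The element $c$ is a non-zero-divisor on $M/M_r$, so $M_r/cM_r$ embeds in $(M/cM)_{r-1}$ for $r\ge1$. Hence $e_r(M_r)\le e_{r-1}(M_r/cM_r)\le e_{r-1}((M/cM)_{r-1})$. Summing over $r$ gives~\eqref{eq:section}.

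Now suppose $\delta(D)=\infty$. By subadditivity along a prime filtration, there is a prime $\p$ with $\delta(D/\p)=\infty$, and we choose $\p$ maximal with this property. Choose $c\notin\p$ such that $(D/\p)_c$ is regular. Another prime filtration shows that $\delta(D/(\p+cD))<\infty$. At a maximal ideal not containing $c$, the completion of $D/\p$ has arithmetic degree at most $1$. At one containing $c$, it has arithmetic degree at most $\delta(D/(\p+cD))$ by~\eqref{eq:section}. This contradicts the choice of $\p$.
\end{proof}

\subsection*{Splitting a finite extension}

\begin{lemma}\label{lem:split}
Let $T\subseteq A$ be a finite extension of Noetherian domains whose quotient fields $K_0\subseteq K$ satisfy $[K:K_0]=r$. Let $A'\subseteq T^+$ be the finite $T$-algebra generated by the conjugates of $A$. Let $E$ be a faithfully flat $T$-algebra with ideals $\mathfrak b_1,\dots,\mathfrak b_s$ such that $\mathfrak b_1\cdots\mathfrak b_s=0$. Assume that for each $E_i=E/\mathfrak b_i$ there is a $T$-algebra homomorphism $A'\to E_i$ under which $\overline{J^n}E_i\subseteq JE_i$ for all $n$-generated ideals $J$ of $A'$. Then
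\[
(\overline{I^n})^{rs}\subseteq I
\]
for every $n$-generated ideal $I$ of $A$.
\end{lemma}

\begin{proof}
Let $L$ be the quotient field of $A'$. All residue fields of the $r$-dimensional $L$-algebra $K\otimes_{K_0}L$ are equal to $L$, so this algebra has length $r$. The annihilators of the factors of a composition series are maximal ideals with product zero. They correspond to $K_0$-embeddings $\sigma_1,\dots,\sigma_r\colon K\to L$, possibly with repetitions. Let $\mathfrak k_j$ be the kernel of the surjection
\[
A\otimes_TA'\to A',\qquad a\otimes a'\mapsto\sigma_j(a)a'.
\]
The finitely generated ideal $\mathfrak k_1\cdots\mathfrak k_r$ vanishes after tensoring with $K_0$. It is therefore annihilated by some non-zero $c\in T$.

Put $C=A\otimes_TE$. Then $C/\mathfrak b_iC=A\otimes_TE_i$ is an algebra over $A\otimes_TA'$. Let $\mathfrak n_{ij}\subseteq C$ be the preimage of $\mathfrak k_j(C/\mathfrak b_iC)$. We have $c\prod_j\mathfrak n_{ij}\subseteq\mathfrak b_iC$ for each $i$, so $c^s\prod_{i,j}\mathfrak n_{ij}=0$. Since $C$ is faithfully flat over the domain $A$, it is torsion-free over $A$, and we conclude that
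\[
\prod_{i,j}\mathfrak n_{ij}=0.
\]
Now $C/\mathfrak n_{ij}\cong E_i$, with $A$ acting through $\sigma_j\colon A\to A'$. The hypothesis, applied to $J=\sigma_j(I)A'$, gives $\overline{I^n}C\subseteq IC+\mathfrak n_{ij}$. Multiplying these $rs$ containments yields $(\overline{I^n})^{rs}C\subseteq IC$. Finally, $IC\cap A=I$ by faithful flatness.
\end{proof}

\subsection*{Factorization in mixed characteristic}

If $A$ contains a field, we will take for $T$ the power series ring on a minimal reduction of the maximal ideal. In mixed characteristic, a minimal reduction only gives a hypersurface ring $T$, which has to be split as well. The next proposition does this. It is modelled on the theorem of Fargues and Fontaine~\cite{FF} that primitive elements factor into elements of degree one over a complete algebraically closed valued field. The technique of killing all $p$-power roots of an equation and then transferring depth to Witt vectors of the tilt is taken from \v{C}esnavi\v{c}ius and Scholze~\cite{CS}.

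\begin{proposition}\label{prop:factor}
Let $\kappa$ be a perfect field of characteristic $p$ and $S=W(\kappa)[[Z_1,\dots,Z_d]]$. Let $f\in S$ be a prime element whose constant term is $p^s$ times a unit, where $s\ge1$, and assume that $T=S/fS$ has characteristic zero. Then there are a faithfully flat $S$-algebra $\W$ and elements $\xi_1,\dots,\xi_s\in\W$ such that
\begin{itemize}
\item[(1)] $f\W=\xi_1\cdots\xi_s\W$, and
\item[(2)] for each $i$ there is a $T$-algebra homomorphism $\widehat{T^+}\to\W/\xi_i\W$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Z$ for the sequence $Z_1,\dots,Z_d$. It is a system of parameters of $T$. Let $B_0$ be the perfection of $\kappa[[Z]]$. The Frobenius lift on $S$ with $Z_i\mapsto Z_i^p$ gives a homomorphism $S\to W(B_0)$ that sends $Z_i$ to its Teichm\"uller representative. So $W(B)$ is an $S$-algebra for every perfect $B_0$-algebra $B$. We call $B$ \emph{admissible} if $p,Z$ is Koszul-regular on $W(B)$ or, equivalently, if $Z$ is Koszul-regular on $B$. The ring $B_0$ is admissible, being faithfully flat over $\kappa[[Z]]$.

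Let $B$ be a perfect $B_0$-algebra, $h\in W(B)$, and $\q$ a prime ideal of $B$ containing $Z$. Let $\ord_\q(h)$ be the least $j$ such that the $j$-th Witt coordinate of $h$ is not in $\q$. This is the valuation of the image of $h$ in the discrete valuation ring $W(B_\q/\q B_\q)$, so $\ord_\q$ is additive on products. We say that $h$ has \emph{degree} $r$ if $\ord_\q(h)=r$ for all such $\q$. Degrees are preserved by homomorphisms of perfect $B_0$-algebras, and $f$ has degree $s$. If $h$ divides $f$ and has degree at least $1$, then
\begin{equation}\label{eq:radical}
\sqrt{(h,Z)}=\sqrt{(p,Z)}\quad\text{in }W(B).
\end{equation}
Indeed, the image of $h$ in $B$ lies in $\sqrt{ZB}$, and $p^s\in(f,Z)\subseteq(h,Z)$.

\smallskip
\noindent\emph{Claim.} Let $B$ be admissible and let $g\in W(B)$ be a divisor of $f$ of degree $r\ge1$. Then there are an admissible $B$-algebra $B'$ and a factorization $g=\xi g'$ in $W(B')$ such that $g'$ has degree $r-1$ and there is a $T$-algebra homomorphism $\widehat{T^+}\to W(B')/(\xi)$.
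\smallskip

Let $P_0$ be the $p$-adic completion of $W(B)\otimes_{\Z_p}\Z_p[p^{1/p^\infty}]$. It is perfectoid and $p$-torsion-free, and $P_0/pP_0$ is free over $B$. By (F5), it has a $p$-completely faithfully flat perfectoid extension $P_1$ containing compatible roots $g^{1/q}$, where $q$ runs through the powers of $p$. The ring $P_1$ is $p$-torsion-free and $P_1/pP_1$ is faithfully flat over $B$. Hence $p,Z$ is Koszul-regular on $P_1$. By~\eqref{eq:radical} and (F1), so is $g^{1/q},Z$ for every $q$.

The Koszul complexes of $P_1$ on the single elements $g^{1/q}$ form a direct system. The transition maps are the identity in degree zero and multiplication by $g^{(p-1)/pq}$ in degree one. They vanish on first homology, because $P_1$ is reduced. The limit is therefore quasi-isomorphic to $P_2=P_1/(g^{1/p^\infty})$, and
\[
H_i(Z;P_2)=\varinjlim_q H_i(g^{1/q},Z;P_1).
\]
This is zero for $i>0$. For $i=0$ it is a direct limit of non-zero rings, hence non-zero. So $Z$ is Koszul-regular on $P_2$, which is a $T$-algebra because $g$ divides $f$. By (F1) and (F5), the $(p,Z)$-adic completion of $P_2$ is a perfectoid big Cohen--Macaulay $T$-algebra. By (F6), it maps to a perfectoid big Cohen--Macaulay $T^+$-algebra $P$. Being $p$-adically complete, $P$ is a $\widehat{T^+}$-algebra.

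Put $B'=P^\flat$, and let $\xi$ generate the kernel of $\theta\colon W(B')\to P$. By (F4), the map $W(B)\to P$ just constructed equals $\theta\circ W(\beta)$ for some $\beta\colon B\to B'$. It sends $g$ to zero, so $g=\xi g'$ in $W(B')$. In particular, $f=\xi h$ for some $h\in W(B')$.

We show that $\xi$ has degree $1$. Let $\q$ be a prime ideal of $B'$ containing $Z$, and let $\q'\supseteq\q$ be a maximal ideal. By (F4), $\ord_{\q'}(\xi)=1$. From the definition we get $\ord_\q(\xi)\le\ord_{\q'}(\xi)$ and $\ord_\q(h)\le\ord_{\q'}(h)$. Both are equalities, since $\ord_\q(f)=s=\ord_{\q'}(f)$. Thus $\xi$ has degree $1$, and $g'$ has degree $r-1$.

Finally, $\xi$ is a non-zero-divisor and $W(B')/(\xi)=P$ is big Cohen--Macaulay over $T$. So $\xi,Z$ is Koszul-regular on $W(B')$. By~\eqref{eq:radical} and (F1), $B'$ is admissible. This proves the claim.

We apply the claim $s$ times, starting with $B_0$ and $g=f$. We obtain an admissible $B$ and a factorization $f=\xi_1\cdots\xi_s\,u$ in $W(B)$, where $u$ has degree $0$ and each $W(B)/(\xi_i)$ receives a $T$-algebra homomorphism from $\widehat{T^+}$. Let $\W$ be the $(p,Z)$-adic completion of $W(B)$. It is faithfully flat over $S$ by (F1). The element $u$ is a unit modulo $(p,Z)$, hence a unit of $\W$.
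\end{proof}

\subsection*{A Brian\c{c}on--Skoda theorem for all Noetherian local rings}

\begin{theorem}\label{thm:BS}
Let $D$ be a Noetherian ring with $\delta=\delta(D)<\infty$, for instance a local one. Then
\[
(\overline{I^n})^{\delta}\subseteq I
\]
for every ideal $I$ generated by $n\ge1$ elements. In particular, $b_n(D)\le n\delta$.
\end{theorem}

\begin{proof}
The containment can be checked in the completions of $D$ at its maximal ideals. So it suffices to prove $(\overline{I^n})^{\adeg(A)}\subseteq I$ for a complete local ring $A$. If this is known for the domains $A/\p$ with $\p\in\Ass A$, then Lemma~\ref{lem:product} gives
\[
(\overline{I^n})^{\adeg(A)}\subseteq\prod_{\p\in\Ass A}(I+\p)^{\ell_\p(A)}\subseteq I.
\]
We may therefore assume that $A$ is a domain.

Next we enlarge the residue field. Write $A=Q/\p$ with $Q$ a complete regular local ring. Choose a flat local extension $Q\to Q'$ such that $Q'$ is complete with algebraically closed residue field and maximal ideal $\m_QQ'$~\cite[Chapter 0, 10.3.1]{EGA}. Then $Q'$ is regular, and $A\otimes_QQ'$ is faithfully flat over $A$ with the same dimension and multiplicity as $A$. If $\underline a$ is a maximal regular sequence in $\p$, then $A$ embeds in $Q/(\underline a)$ as a module. So $A\otimes_QQ'$ embeds in the Cohen--Macaulay module $Q'/(\underline a)$, which has the same dimension. It follows that $\adeg(A\otimes_QQ')=e(A)$. Using Lemma~\ref{lem:product} once more, we may assume that $A$ is a complete local domain with algebraically closed residue field $\kappa$.

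The case of a field is trivial, so let $d=\dim A\ge1$. Let $z=z_1,\dots,z_d$ generate a minimal reduction of the maximal ideal. The multiplicity $e(z;A)$ of $A$ with respect to $z$ equals $e(A)$.

Suppose that $A$ contains a field. Then $A$ is finite over the regular ring $T=\kappa[[z]]$, of degree $r=e(z;A)$. The ring $A'$ of Lemma~\ref{lem:split} is a complete local domain. Let $E$ be a big Cohen--Macaulay $A'$-algebra as in (F2). It is faithfully flat over $T$ by (F1). Lemma~\ref{lem:split}, with $s=1$ and $\mathfrak b_1=0$, gives the assertion.

Suppose that $A$ has mixed characteristic $(0,p)$. The map $S=W(\kappa)[[Z_1,\dots,Z_d]]\to A$ with $Z_i\mapsto z_i$ is finite. Its kernel is a prime ideal of height one, generated by some $f$. Put $T=S/fS\subseteq A$, and let $r$ be the degree of this extension. The ring $T$ is Cohen--Macaulay and $z$ is a system of parameters of $T$. So $s=e(z;T)$ is the length of $T/(z)=W(\kappa)/(f(0))$, that is, $f(0)$ is $p^s$ times a unit. Since $T$ and $A$ have the same residue field,
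\[
e(A)=e(z;A)=r\,e(z;T)=rs.
\]
Take $\W$ and $\xi_1,\dots,\xi_s$ as in Proposition~\ref{prop:factor}, and put $E=\W/f\W$ and $\mathfrak b_i=\xi_iE$. Then $E$ is faithfully flat over $T$ and $\mathfrak b_1\cdots\mathfrak b_s=0$. Each $E/\mathfrak b_i$ is an algebra over $\widehat{T^+}=\widehat{(A')^+}$. By (F3), applied to $A'$, the hypotheses of Lemma~\ref{lem:split} hold, and $(\overline{I^n})^{rs}\subseteq I$.
\end{proof}

\begin{remark}
Neither exponent in Theorem~\ref{thm:BS} can be lowered in general. The ring $K[[u_1,\dots,u_n,y]]/(y^e)$ has $\delta=e$. For $I=(u_1,\dots,u_n)$, the element $y$ lies in $\overline{I^n}$, but $y^{e-1}\notin I$. The ring $K[[u_1,\dots,u_n]]$ has $\delta=1$. For $I=(u_1^n,\dots,u_n^n)$, the element $(u_1\cdots u_n)^{n-1}$ lies in $\overline{I^{n-1}}$ but not in $I$. We do not know the optimal bound for $b_n$ in terms of $n$ and $\delta$.
\end{remark}

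Theorems~\ref{thm:criterion} and~\ref{thm:BS}, Example~\ref{ex:classes} and Lemma~\ref{lem:finite} now give the following description.

\begin{corollary}\label{cor:main}
The prime ideals of $R=\prod_{\lambda\in\Lambda}D_\lambda$ are exactly the ideals $(\U)^H$ in each of the following cases:
\begin{itemize}
\item[(1)] There is a $\delta\in\N$ such that each $D_\lambda$ is a Pr\"ufer domain, a perfect ring of prime characteristic, a pseudo-rational ring, or a Noetherian ring with $\delta(D_\lambda)\le\delta$.
\item[(2)] All $D_\lambda$ are equal to one Noetherian ring that is semilocal or satisfies the condition of Lemma~\ref{lem:finite}(2), for instance a quasi-excellent ring.
\end{itemize}
For the Noetherian factors, only valuations with value group $\Z$ or $0$ are needed.
\end{corollary}

Case (1) includes all products of Cohen--Macaulay rings or excellent domains of bounded multiplicity, with no restriction on dimensions or characteristics. By Example~\ref{ex:cusps}, neither the bound in (1) nor the hypothesis in (2) can simply be omitted.

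\section{Heights of prime ideals}

For $F\subseteq\Lambda$, let $\chi_F\in R$ be the characteristic function of $F$. A prime ideal $\PP$ of $R$ determines the ultrafilter $\F_\PP=\{F\subseteq\Lambda\mid\chi_F\notin\PP\}$ on $\Lambda$. Comparable prime ideals determine the same ultrafilter. If $\F_\PP$ is principal, then $\PP$ comes from a single factor. An ultrafilter on $\Lambda$ is \emph{countably incomplete} if some function $\Lambda\to\N$ tends to infinity along it. Every free ultrafilter on a countable set has this property.

\subsection*{Prime ideals of infinite height}

The proof of the next theorem uses infinite exponents, a familiar device in the study of ultraproducts (compare~\cite{Schoutens}). Its hypothesis holds if the $D_\lambda$ are reduced. It also holds under (BS), because nilpotent elements are integral over the zero ideal.

\begin{theorem}\label{thm:heights}
Assume that there is a $k$ such that, for all but finitely many $\lambda$, every nilpotent $y\in D_\lambda$ satisfies $y^k=0$. Let $\PP$ be a prime ideal of $R$ such that $\F_\PP$ is countably incomplete, and let $\QQ\subsetneq\PP$ be a minimal prime ideal. Then between $\QQ$ and $\PP$ there is a chain of prime ideals ordered like the real line. In particular, $\PP$ has infinite height.
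\end{theorem}

\begin{proof}
Choose $x\in\PP\setminus\QQ$. For $N\colon\Lambda\to\N$, put $x^N=(x_\lambda^{N(\lambda)})_\lambda$. Suppose that $x^N\in\QQ$. Since $\QQ$ is minimal, $a(x^N)^m=0$ for some $a\notin\QQ$ and $m\in\N$. Then all coordinates of $ax$ are nilpotent, so $ax$ is nilpotent by hypothesis. This contradicts $ax\notin\QQ$. Hence $x^N\notin\QQ$ for all $N$.

Let $w$ be a valuation of $R$ with $\QQ=\{a\mid w(a)=\infty\}$ and $\PP=\{a\mid w(a)>0\}$. If $N\le N'$ on a set $F\in\F_\PP$, then $x^N$ divides $\chi_Fx^{N'}$, so $w(x^N)\le w(x^{N'})$. Fix a function $N\ge1$ that tends to infinity along $\F_\PP$. For real $t>0$, put $y_t=x^{\lfloor N^t\rfloor}$. Then $0<w(y_t)<\infty$, and $m\,w(y_t)\le w(y_{t'})$ for all $m\in\N$ and $t<t'$. The prime ideals
\[
\PP_t=\{a\in R\mid w(a)>m\,w(y_t)\text{ for all }m\in\N\}
\]
lie between $\QQ$ and $\PP$. For $t<t'$ we have $\PP_{t'}\subseteq\PP_t$ and $y_{t'}\in\PP_t\setminus\PP_{t'}$.
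\end{proof}

\subsection*{Prime ideals of finite height}

We finally show that Theorem~\ref{thm:heights} fails without its hypothesis on nilpotent elements. We need an ultrafilter whose existence is a special case of a theorem of Shelah~\cite[Theorem VI.3.12]{Shelah}. We include a proof. No axioms beyond ZFC are used.

\begin{lemma}\label{lem:ultrafilter}
There are an ultrafilter $\F$ on a countable set $\Lambda$ and functions $N_\alpha\colon\Lambda\to\N$, for $\alpha<\omega_1$, that tend to infinity along $\F$ and have the following property. If $N\colon\Lambda\to\N$ tends to infinity along $\F$, then $\{N_\alpha\le N\}\in\F$ for some $\alpha$.
\end{lemma}

\begin{proof}
The product space $\Omega=\N^{\omega_1}$ is separable. Let $\Lambda$ be a countable dense subset, and let the $N_\alpha$ be the coordinate functions. Let $\mathcal A$ be the complete Boolean algebra of regular open subsets of $\Omega$, and let $\mathcal A_\alpha$ be the subalgebra of sets depending only on the coordinates below $\alpha$. Since $\Omega$ has the countable chain condition, each member of $\mathcal A$ is the interior of the closure of a countable union of basic open sets. So $\mathcal A=\bigcup_{\alpha<\omega_1}\mathcal A_\alpha$. By Sikorski's extension theorem, there is a Boolean homomorphism $h\colon\mathcal P(\Lambda)\to\mathcal A$ with $h(U\cap\Lambda)=U$ for all clopen $U\subseteq\Omega$.

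For $a\in\mathcal A_{\alpha+1}$ and $m\in\N$, let $a_m\in\mathcal A_\alpha$ be the set that agrees with $a$ on $\{N_\alpha=m\}$. Fix a free ultrafilter $\mathcal V$ on $\N$. We define an increasing sequence of ultrafilters $u_\alpha$ in $\mathcal A_\alpha$, starting from $u_0=\{\Omega\}$. At successor steps we put
\[
u_{\alpha+1}=\{a\in\mathcal A_{\alpha+1}\mid\{m\mid a_m\in u_\alpha\}\in\mathcal V\}.
\]
At limit steps we take any ultrafilter containing the earlier ones. Let $\F=h^{-1}(\bigcup_\alpha u_\alpha)$. Each $N_\alpha$ tends to infinity along $\F$, because $\mathcal V$ is free.

Let $N$ tend to infinity along $\F$. Choose $\alpha$ such that the countably many sets $h(\{N\ge m\})$ all lie in $u_\alpha$. On $\{N_\alpha=m\}$, the set $a=h(\{N_\alpha\le N\})$ agrees with $h(\{N\ge m\})$. So $a\in\mathcal A_{\alpha+1}$ and $a_m\in u_\alpha$ for all $m$. Hence $a\in u_{\alpha+1}$.
\end{proof}

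\begin{theorem}\label{thm:finiteheight}
Let $(A,\m)$ be a complete Noetherian local ring with finite residue field. Then there are a countable family $(D_\lambda)_{\lambda\in\Lambda}$ of rings and a prime ideal $\PP$ of $R=\prod D_\lambda$ such that $\F_\PP$ is countably incomplete and $R_\PP\cong A$. In particular, prime ideals of every finite height occur over countably incomplete ultrafilters.
\end{theorem}

\begin{proof}
Take $\Lambda$, $\F$ and $N_\alpha$ as in Lemma~\ref{lem:ultrafilter}. Below, ``almost all'' refers to $\F$. We first construct finite sets $F^\beta_\lambda\subseteq\beta$, for $\beta<\omega_1$ and $\lambda\in\Lambda$, such that:
\begin{itemize}
\item[(i)] If $\alpha<\beta$, then $F^\beta_\lambda\cap(\alpha+1)=F^\alpha_\lambda\cup\{\alpha\}$ for almost all $\lambda$.
\item[(ii)] The function $\mu^\beta(\lambda)=\inf\{N_\alpha(\lambda)\mid\alpha\in F^\beta_\lambda\}$ tends to infinity along $\F$, where $\inf\emptyset=\infty$.
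\end{itemize}
Put $F^0_\lambda=\emptyset$ and $F^{\beta+1}_\lambda=F^\beta_\lambda\cup\{\beta\}$. If $\beta$ is a limit ordinal, choose $0=\beta_0<\beta_1<\cdots$ with supremum $\beta$. Choose sets $\Lambda=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ in $\F$ with empty intersection such that, for $\lambda\in\Lambda_j$, we have $\mu^{\beta_j}(\lambda)\ge j$ and $F^{\beta_j}_\lambda\cap\beta_i=F^{\beta_i}_\lambda$ for all $i\le j$. Put $F^\beta_\lambda=F^{\beta_j}_\lambda$ for $\lambda\in\Lambda_j\setminus\Lambda_{j+1}$. On $\Lambda_i$ we then have $\mu^\beta\ge i$ and $F^\beta_\lambda\cap\beta_i=F^{\beta_i}_\lambda$. This gives (i) and (ii).

Define
\[
C=A[e_\alpha\mid\alpha<\omega_1]/(e_\alpha^2-e_\alpha\mid\alpha<\omega_1),\qquad
D_\lambda=C\Big/\sum_{\alpha<\omega_1}\m^{N_\alpha(\lambda)}e_\alpha C.
\]
For $F\subseteq\omega_1$, let $\ev_F\colon C\to A$ be the $A$-algebra homomorphism sending $e_\alpha$ to $1$ if $\alpha\in F$ and to $0$ otherwise. An element $a\in C^\Lambda$ involves only countably many $e_\alpha$, say only those with $\alpha<\beta$. Since $A$ is compact, we can define
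\[
\varphi(a)=\lim_{\F}\ev_{F^\beta_\lambda}(a_\lambda)\in A.
\]
By (i), this does not change when $\beta$ is increased. So $\varphi\colon C^\Lambda\to A$ is a surjective homomorphism, and $\varphi(e_\alpha)=1$ for all $\alpha$. If each $a_\lambda$ maps to zero in $D_\lambda$, then $\ev_{F^\beta_\lambda}(a_\lambda)\in\m^{\mu^\beta(\lambda)}$, so $\varphi(a)=0$ by (ii). Thus $\varphi$ factors through $R$. Let $\PP\subseteq R$ be the preimage of $\m$. Then $\F_\PP=\F$.

It remains to show that every element of the kernel of $R\to A$ vanishes in $R_\PP$. Let $a\in C^\Lambda$ with $\varphi(a)=0$, let $\beta$ be as above, and put $c_\lambda=\ev_{F^\beta_\lambda}(a_\lambda)$. There is a function $N\colon\Lambda\to\N$ tending to infinity along $\F$ with $c_\lambda\in\m^{N(\lambda)}$ for all $\lambda$. Choose $\alpha$ such that $G=\{N_\alpha\le N\}\in\F$. For $\lambda\notin G$, put $s_\lambda=0$. For $\lambda\in G$, put
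\[
s_\lambda=e_\alpha\prod_{\gamma\in F^\beta_\lambda}e_\gamma\prod_{\gamma\notin F^\beta_\lambda}(1-e_\gamma),
\]
where the last product runs over those $\gamma\notin F^\beta_\lambda$ for which $e_\gamma$ occurs in $a_\lambda$. Then $\varphi(s)=1$ by (i). On the other hand, $s_\lambda a_\lambda=s_\lambda c_\lambda\in\m^{N_\alpha(\lambda)}e_\alpha C$ for every $\lambda$, so $sa$ maps to zero in $R$. Hence $R_\PP\cong A$.
\end{proof}

\end{document}
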